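\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Gradient lines and the maximum stress on convex sets]{Gradient lines of the torsion function and the maximum stress on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four main theorems of van den Berg, Bucur and Nahon on the maximum stress $\|\nabla w_\Om\|_\infty$, where $w_\Om$ is the torsion function of a convex set $\Om\subset\R^d$. Boundary differentiability, the existence of fail points, the continuity of the maximum stress and the flat ball in the boundary of an inward maximiser all follow from one fact: along a gradient line, $|\nabla w_\Om|$ decreases at most at unit rate. The shorter arguments also give more. The maximum stress is locally H\"older continuous in the Hausdorff distance, with the optimal exponent $1/2$, and every maximiser is axially symmetric, for the volume constraint as well as for the perimeter constraint.
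\end{abstract}

\maketitle

\noindent Mathematics Subject Classification (2020): 35B50, 35J25, 49Q10, 52A20.

\section{Introduction}

Let $d\ge2$, and let $\K$ be the class of non-empty, bounded, open, convex subsets of $\R^d$. For $\Om\in\K$ we consider the torsion function $w_\Om$, determined by
\[
\begin{cases}
-\Delta w_\Om=1&\text{in }\Om,\\
w_\Om=0&\text{on }\partial\Om,
\end{cases}
\]
and the \emph{maximum stress}
\[
\sigma(\Om):=\|\nabla w_\Om\|_\infty=\sup_\Om|\nabla w_\Om| .
\]
The name comes from Saint-Venant's model of a twisted bar with cross section $\Om$. The material first yields where this supremum is reached, and such points are called \emph{fail points}.

Hoskins and Steinerberger \cite{HS} studied the planar convex sets of given area for which $\sigma$ is largest. Burdzy, Ftouhi and Mariano \cite{BFM} proved that planar maximisers exist, for given area or perimeter, and that their boundaries are $C^1$ and contain a segment. Van den Berg, Bucur and Nahon \cite{BBN} then developed the theory in all dimensions. Using their Theorem 1 as an input, Young \cite{Y} has recently identified the planar maximiser of given area and proved that it is unique.

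The purpose of this paper is to give simpler proofs of the main results of \cite{BBN}, namely its Theorems 1--4. Each theorem below contains the theorem of \cite{BBN} with the same number. The first gives a meaning to the gradient on a non-smooth boundary; its differentiability statement goes back to Li and Wang \cite{LW}. A boundary point is \emph{angular} if it has more than one outer unit normal.

\begin{theorem}\label{t1}
Let $\Om\in\K$.
\begin{enumerate}
\item[1.] The restriction of $w_\Om$ to $\ov\Om$ is differentiable. That is, each $\ov x\in\partial\Om$ carries a vector $\nabla w_\Om(\ov x)$ with
\[
w_\Om(x)=\nabla w_\Om(\ov x)\cdot(x-\ov x)+o(|x-\ov x|)\qquad\text{as }\ov\Om\ni x\to\ov x .
\]
This vector is zero at angular points.
\item[2.] If $\nu$ is an outer unit normal at $\ov x\in\partial\Om$ such that $\ov x-t\nu\in\Om$ for small $t>0$, then
\[
|\nabla w_\Om(\ov x)|=-\lim_{t\to0^+}\nu\cdot\nabla w_\Om(\ov x-t\nu)=\limsup_{\Om\ni x\to\ov x}|\nabla w_\Om(x)| .
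\]
\item[3.] The function $|\nabla w_\Om|$ is upper semicontinuous on $\ov\Om$.
\item[4.] Its supremum over $\ov\Om$ equals $\sigma(\Om)$ and is attained on $\partial\Om$.
\end{enumerate}
\end{theorem}

The continuity of $\sigma$ is obtained in \cite{BBN} by compactness. Our proof gives a modulus of continuity. We write $d_H$ for the Hausdorff distance and put $\sigma(\emptyset)=0$.

\begin{theorem}\label{t2}
For all $\Om,\Om'\in\K\cup\{\emptyset\}$,
\[
\big|\sigma(\Om)^{1/2}-\sigma(\Om')^{1/2}\big|\le 2\,d_H\big(\Om^c,(\Om')^c\big)^{1/2}.
\]
In particular, $\sigma(\Om_n)\to\sigma(\Om)$ whenever $d_H(\Om_n^c,\Om^c)\to0$.
\end{theorem}

Following \cite{BBN}, we call $\Om\in\K$ an \emph{inward maximiser} if $\sigma(\Om')\le\sigma(\Om)$ for all open convex $\Om'\subset\Om$.

\begin{theorem}\label{t3}
Let $x$ be a fail point of an inward maximiser $\Om$, and let $\Pi$ be a supporting hyperplane at $x$. Then $\partial\Om$ contains the closed ball of $\Pi$ with centre $x$ and radius $\sigma(\Om)/\pi$. Moreover, $x$ is the only fail point in $\Pi$.
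\end{theorem}

In the last theorem $G(\Om)$ is the volume $|\Om|$ or the perimeter $\Hd(\partial\Om)$, and $H=\{x_d>0\}$. The set $\Om^*$ is the axial Steiner symmetral of $\Om$ about $\R e_d$. A \emph{flat part} of $\partial\Om$ is a face of dimension $d-1$.

\begin{theorem}\label{t4}
For each $m>0$ the supremum
\[
c:=\sup\{\sigma(\Om):\Om\in\K,\ G(\Om)=m\}
\]
is attained. A maximiser $\Om$, placed so that $\Om\subset H$ and $0$ is a fail point, has the following properties.
\begin{enumerate}
\item[1.] It is an inward maximiser, and $\{x_d=0,\ |x|\le c/\pi\}\subset\partial\Om$.
\item[2.] Its boundary is of class $C^1$.
\item[3.] It coincides with $\Om^*$, which is therefore a maximiser. If $d\ge3$, then $\partial\Om$ has at most two flat parts, and each is a $(d-1)$-dimensional ball orthogonal to $e_d$.
\item[4.] If $d=2$, $G$ is the perimeter, and $\Om_0,\Om_1$ are maximisers placed in this way, then $(1-t)\Om_0+t\Om_1$ is a maximiser for all $t\in(0,1)$.
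\end{enumerate}
\end{theorem}

For the volume constraint, the equality $\Om=\Om^*$ was left open in \cite[Section 6]{BBN}. Its planar case also follows from \cite{Y}.

Our main tool is Lemma \ref{l-ascent}, which follows a gradient line of $w_\Om$ into the domain. Neither of its ingredients is new. The underlying differential inequality says that Payne's function $|\nabla w_\Om|^2+2w_\Om$ \cite{P,Sp} is non-decreasing along gradient lines, a fact used in the plane in \cite{Pol}. The same inequality is applied in \cite[Section 5]{BBN} to the maxima of $w_\Om$ on parallel hyperplanes. The passage from such an inequality to slopes at a fixed scale and to linear blow-ups is modelled on the theory of infinity subharmonic functions \cite{CEG,Cr}. For a related semicontinuity result in convex rings, see \cite{HSh}.

What we add is the use of this estimate at boundary points. In Theorems \ref{t1} and \ref{t2} it replaces the corner decay estimates, the barrier construction and the Liouville argument of \cite{BBN}. In Theorem \ref{t3} it centres the flat ball at any prescribed fail point, which makes the Taylor series analysis of \cite{BBN} unnecessary. In Theorem \ref{t4}, the divergence theorem replaces the John ellipsoid computation, and the mean value property replaces the equality case of the perimeter inequality. We keep the competitors used in \cite{BBN}: cuts tangent to a level set, truncated corners, symmetrals and Minkowski combinations.

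\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{s2} lists the classical facts that we need. Section \ref{s3} contains the gradient line estimate and the proof of Theorem \ref{t1}. Theorems \ref{t2}, \ref{t3} and \ref{t4} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. In Section \ref{s7} we check that the exponent in Theorem \ref{t2} is optimal.

\section{Preliminaries}\label{s2}

We write $x=(x',x_d)$. The open balls of radius $r$ about the origin in $\R^d$ and $\R^{d-1}$ are $B_r$ and $B_r'$, and we put $B_r^+=B_r\cap H$ and $\omega_d=|B_1|$.

We extend $w=w_\Om$ by zero, and put $w_\emptyset=0$. The function $w$ is continuous on $\R^d$, positive and real analytic in $\Om$, and increases with $\Om$. By scaling, $\sigma(t\Om)=t\sigma(\Om)$. A segment meets $\Om$ in an interval, outside of which $w$ vanishes. Hence
\begin{equation}\label{e-lip}
|w(x)-w(y)|\le|x-y|\sup_{[x,y]\cap\Om}|\nabla w|\le\sigma(\Om)|x-y|\qquad(x,y\in\R^d),
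\end{equation}
an empty supremum being zero.

\smallskip
\noindent\textbf{Concavity.} For $\Om\in\K$, the function $\sqrt w$ is concave in $\Om$ (Makar-Limanov \cite{ML} for $d=2$, Kennington \cite{Ke} in general). Apart from basic properties of harmonic functions and convex sets, this is the only result used for Theorems \ref{t1}--\ref{t3}. Let $x\in\Om$ with $\nabla w(x)\ne0$, and put $n=\nabla w/|\nabla w|$. Concavity gives
\begin{equation}\label{e-tangent}
w\le w(x)\quad\text{on the hyperplane }x+n(x)^\perp .
\end{equation}
So $D^2w(x)$ is non-positive on $n(x)^\perp$. Since its trace is $-1$,
\begin{equation}\label{e-nn}
D^2w\,n\cdot n\ge-1 .
\end{equation}

For item 4 of Theorem \ref{t4} we use, as in \cite{BBN}, Borell's version for two sets (\cite{Bo}; see \cite[Theorem 20]{Co}). If $\Om_0,\Om_1\in\K$, $x_i\in\Om_i$ and $t\in(0,1)$, then
\begin{equation}\label{e-borell}
w_{(1-t)\Om_0+t\Om_1}\big((1-t)x_0+tx_1\big)^{1/2}\ge(1-t)\,w_{\Om_0}(x_0)^{1/2}+t\,w_{\Om_1}(x_1)^{1/2}.
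\end{equation}

\smallskip
\noindent\textbf{Harmonic functions in a half-ball.} Let $h\in C(\ov{B_R^+})$ be harmonic in $B_R^+$ and zero on $\{x_d=0\}$. Its odd extension is harmonic in $B_R$. The mean value property of $\partial_dh$ and the divergence theorem give $\omega_dr^{d+1}\partial_dh(0)=\int_{\partial B_r}x_dh$ for $r<R$. Integrating in $r$, we obtain
\begin{equation}\label{e-mean}
\partial_dh(0)=\frac{2(d+2)}{\omega_dR^{d+2}}\int_{B_R^+}x_d\,h\dd x .
\end{equation}

\smallskip
\noindent\textbf{Convex sets and symmetrisation.} Volume and perimeter are monotone under inclusion on $\K$, and continuous for the Hausdorff distance of the closures \cite{Sch}. We also have $d_H(\Om^c,(\Om')^c)\le d_H(\ov\Om,\ov{\Om'})$ on $\K$. Indeed, $\operatorname{dist}(x,\Om^c)$ is the positive part of $\min_{|\theta|=1}(h_\Om(\theta)-x\cdot\theta)$, where $h_\Om$ is the support function.

For $E\subset\R^{d-1}$ of finite measure, $E^*$ is the ball $B'_r$ of the same measure. The set $\Om^*$ is obtained by applying this operation to each section $\{x':(x',t)\in\Om\}$. It belongs to $\K$ and satisfies $G(\Om^*)\le G(\Om)$ \cite[Chapter 9]{Gr}. Finally, we recall Riesz's inequality \cite[Theorem 3.7]{LL}: for non-negative integrable functions on $\R^{d-1}$,
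\[
\int f_1\,(f_2*f_3)\le\int f_1^*\,(f_2^**f_3^*),
\]
where $f^*$ is the symmetric decreasing rearrangement of $f$.

\section{Gradient lines and the gradient at the boundary}\label{s3}

Fix $\Om\in\K$, write $w=w_\Om$, and define
\[
g(x)=\limsup_{\Om\ni z\to x}|\nabla w(z)|\qquad(x\in\ov\Om).
\]
By construction $g$ is upper semicontinuous and equals $|\nabla w|$ in $\Om$. Therefore it has a maximum on $\ov\Om$, equal to $\sigma(\Om)$.

\begin{lemma}\label{l-ascent}
The function $g$ is bounded. For every $x\in\ov\Om$ and $0<r<g(x)$ there is a point $y\in\Om$ such that
\[
|y-x|\le r,\qquad|\nabla w(y)|\ge g(x)-r,\qquad w(y)\ge w(x)+rg(x)-\frac{r^2}2 .
\]
\end{lemma}

\begin{proof}
First let $x\in\Om$, and solve $\gamma'=n(\gamma)$, $\gamma(0)=x$, in the open set $U=\{z\in\Om:\nabla w(z)\ne0\}$. By \eqref{e-nn},
\[
\frac{\mathrm d}{\mathrm ds}\,w(\gamma)=|\nabla w(\gamma)|,\qquad
\frac{\mathrm d}{\mathrm ds}\,|\nabla w(\gamma)|=D^2w\,n\cdot n\ge-1 .
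\]
For $0\le s\le r$ the curve thus stays in the compact subset $\{w\ge w(x),\ |\nabla w|\ge g(x)-r\}$ of $U$. So it is defined on $[0,r]$, and integration shows that $y=\gamma(r)$ has the three properties. Letting $r\uparrow g(x)$ gives Payne's bound $g^2\le2\max w$.

If $x\in\partial\Om$, choose $x_k\in\Om$ with $x_k\to x$ and $g(x_k)\to g(x)$. Let $y$ be an accumulation point of the corresponding points $y_k$. The first and third inequalities pass to the limit. The third gives $w(y)>0$, so $y\in\Om$, and the second passes to the limit as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
1 and 2. Let $\nu$ be any outer unit normal at $\ov x$. Choose coordinates with $\ov x=0$ and $\nu=-e_d$, so that $\Om\subset H$, and put $\alpha=g(0)$. Applying \eqref{e-lip} to $x$ and $(x',0)$, we find
\begin{equation}\label{e-upper}
0\le w(x)\le(\alpha+o(1))\,x_d\qquad\text{as }\ov H\ni x\to0 .
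\end{equation}
If $\alpha=0$, both items hold with $\nabla w(0)=0$.

Suppose that $\alpha>0$. For small $r$, Lemma \ref{l-ascent} gives points $y_r$ with $|y_r|\le r$ and $w(y_r)\ge\alpha r-r^2/2$. Together with \eqref{e-upper}, this forces
\[
y_r/r\to e_d=-\nu\qquad\text{as }r\to0 .
\]
The points $y_r$ do not depend on the choice of $\nu$. Hence the normal is unique, and $0$ is not angular. It follows that the sets $r^{-1}\Om$ increase to $H$ as $r\downarrow0$.

The functions
\[
h_r(x)=\frac{w(rx)}r+\frac r2\,x_d^2-\alpha x_d
\]
are harmonic in $r^{-1}\Om$, vanish at $0$, and are equi-Lipschitz on bounded sets. Let $h$ be any locally uniform limit of them on $\ov H$, along a sequence $r\to0$. Then $h$ is harmonic in $H$, $h\le0$ by \eqref{e-upper}, and $h(e_d)=\lim h_r(y_r/r)\ge0$. By the strong maximum principle, $h=0$.

By the Arzel\`a--Ascoli theorem, $h_r\to0$ locally uniformly on $\ov H$. This is item 1, with $\nabla w(0)=\alpha e_d$. Since the $h_r$ are harmonic near $e_d$, we also have $\nabla h_r(e_d)\to0$. Thus $\nabla w(re_d)\to\alpha e_d$, which is item 2.

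\smallskip
3 and 4. We have shown that $|\nabla w|=g$ on $\ov\Om$. So $|\nabla w|$ is upper semicontinuous, with maximum $\sigma(\Om)$. The maximum is not attained in $\Om$, because $\Delta|\nabla w|^2=2|D^2w|^2>0$ there.
\end{proof}

\section{H\"older stability of the maximum stress}\label{s4}

Lemma \ref{l-ascent} detects $\sigma$ through a difference quotient, and difference quotients are stable under uniform convergence.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $w,w'$ be the two torsion functions, $\sigma,\sigma'$ the two stresses, and $\eps=d_H(\Om^c,(\Om')^c)$. We may assume $\sigma>\sigma'$. At a point outside $\Om\cap\Om'$ one of $w,w'$ vanishes, and the other has a zero within distance $\eps$. By \eqref{e-lip}, $|w-w'|\le\sigma\eps$ at such points. As $w-w'$ is harmonic in $\Om\cap\Om'$, this bound holds on all of $\R^d$.

Apply Lemma \ref{l-ascent} to $\Om$ at a point $x$ with $g(x)=\sigma$. For $0<r<\sigma$ we get
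\[
r\sigma-\frac{r^2}2\le w(y)-w(x)\le w'(y)-w'(x)+2\sigma\eps\le r\sigma'+2\sigma\eps .
\]
Letting $r\uparrow\sigma-\sigma'$ gives $(\sigma-\sigma')^2\le4\sigma\eps$. Hence $\sqrt\sigma-\sqrt{\sigma'}\le(\sigma-\sigma')/\sqrt\sigma\le2\sqrt\eps$.
\end{proof}

\section{Inward maximisers: the flat ball at a fail point}\label{s5}

We first estimate the stress gained by cutting $\Om$ along a hyperplane tangent to a level set. This is the comparison of \cite[Section 5]{BBN}, made at an arbitrary point and with a polar angle in place of the Poisson integral.

\begin{lemma}\label{l-cut}
Let $\Om\in\K$, $w=w_\Om$, and let $y\in\Om$ with $\nabla w(y)\ne0$. Let $\rho(y)$ be the radius of the largest open ball of the hyperplane $y+n(y)^\perp$ that is centred at $y$ and contained in $\Om$. Then $\Om_y=\{x\in\Om:(x-y)\cdot n(y)>0\}$ satisfies
\[
\sigma(\Om_y)\ge|\nabla w(y)|+\frac{w(y)}{\pi\rho(y)} .
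\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(y)$. Choose coordinates with $y=0$, $n(y)=e_d$ and $-\rho e_1\in\partial\Om$. By convexity, $K=\Om\cap\{x_d=0\}$ lies in $\{x_1>-\rho\}$. The angle $\theta(x)=\arg(x_1+\rho+ix_d)\in(0,\pi)$ is harmonic in $H$ and tends to $0$ at the points of $K$.

The function $w-w_{\Om_y}$ is harmonic in $\Om_y$. It is at most $w(0)$ on $K$, by \eqref{e-tangent}, and vanishes on the rest of $\partial\Om_y$. By the maximum principle it is at most $w(0)(1-\theta/\pi)$ in $\Om_y$. For small $t>0$, this and \eqref{e-lip} give
\[
t\,\sigma(\Om_y)\ge w_{\Om_y}(te_d)\ge w(te_d)-w(0)+\frac{w(0)}\pi\arctan\frac t\rho .
\]
Divide by $t$ and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $\sigma=\sigma(\Om)$. For $0<r<\sigma$, let $y_r$ be the point given by Lemma \ref{l-ascent} at $x$. Inward maximality and Lemma \ref{l-cut} yield
\[
\sigma\ge\sigma(\Om_{y_r})\ge\sigma-r+\frac{r(\sigma-r/2)}{\pi\rho(y_r)},\qquad\text{so}\qquad\rho(y_r)\ge\frac{\sigma-r/2}\pi .
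\]
Let $r\to0$ along a sequence for which $n(y_r)$ converges. We find that $\ov\Om$ contains a closed $(d-1)$-dimensional ball with centre $x$ and radius $\sigma/\pi$. This ball is symmetric about $x$ and lies on one side of $\Pi$. So it lies in the face $F=\Pi\cap\partial\Om$, as claimed.

In particular, \emph{every} fail point in $\Pi$ belongs to the interior $F^\circ$ of $F$ in $\Pi$. Take coordinates with $\Pi=\partial H$ and $\Om\subset H$. The function $w+x_d^2/2$ extends harmonically across $F^\circ$ by odd reflection, so $|\nabla w|=\partial_dw$ is real analytic on $F^\circ$.

Suppose that $z\ne x$ is another fail point in $\Pi$. For $p\in[x,z]$, the concavity of $\sqrt w$ gives
\[
w(p+te_d)\ge\min\{w(x+te_d),\,w(z+te_d)\}=\sigma t+o(t)\qquad\text{as }t\downarrow0 .
\]
Thus $|\nabla w|=\sigma$ on $[x,z]$. By analyticity this holds on the whole chord of $F^\circ$ through $x$ and $z$, and by upper semicontinuity it holds at the endpoints of that chord. These endpoints are fail points in $F\setminus F^\circ$, a contradiction.
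\end{proof}

\section{Proof of Theorem \ref{t4}}\label{s6}

\noindent\textbf{Comparison of sections.} The next lemma is a special case of the theorem of Alvino, Trombetti, D\'iaz and Lions \cite{ATDL}, which is quoted in \cite{BBN} for the same purpose. We include a proof, by the classical method of rearranging iterated convolutions (compare \cite{BLL}).

\begin{lemma}\label{l-sym}
Let $\Om\in\K$. For every $t\in\R$ and every $E\subset\R^{d-1}$ of finite measure,
\[
\int_Ew_\Om(x',t)\dd x'\le\int_{E^*}w_{\Om^*}(x',t)\dd x' .
\]
\end{lemma}

\begin{proof}
Consider bounded, compactly supported Borel functions $f,\tilde f\ge0$ on $\R^d$, and put $f_t=f(\cdot,t)$. Write $f\prec\tilde f$ if $\int_Ef_t\le\int_{E^*}\tilde f_t$ for all $E$ and $t$. For $\eps>0$ let
\[
\varphi=|B_\eps|^{-1}1_{B_\eps},\qquad Pf=1_\Om\,(\varphi*f),\qquad Qf=1_{\Om^*}(\varphi*f).
\]
If $f\prec\tilde f$, then for all $s$, $t$ and $E$,
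\[
\int_E\varphi_s*f_{t-s}\le\int(\varphi_s*1_{E^*})\,f_{t-s}^*\le\int(\varphi_s*1_{E^*})\,\tilde f_{t-s}=\int_{E^*}\varphi_s*\tilde f_{t-s}.
\]
The first step is Riesz's inequality. For the second, $\varphi_s*1_{E^*}$ is radially non-increasing, hence a superposition of indicators of balls $B_r'$, and $\int_{B'_r}f_{t-s}^*=\sup_{|A|=|B'_r|}\int_Af_{t-s}\le\int_{B'_r}\tilde f_{t-s}$. Integrating in $s$ gives $\varphi*f\prec\varphi*\tilde f$. Since $(E\cap A)^*\subset E^*\cap A^*$ for each section $A$ of $\Om$, we get $Pf\prec Q\tilde f$. By induction, $P^j1_\Om\prec Q^j1_{\Om^*}$ for all $j\ge0$.

Let $u=w_\Om$, $v_\eps=w_{\Om^*+B_\eps}$ and $a=\frac1{2d}\int|x|^2\varphi$. The function $u+|x|^2/(2d)$ is subharmonic in $\R^d$, since it is harmonic in $\Om$ and $u$ takes its minimum value elsewhere. The function $v_\eps+|x|^2/(2d)$ is harmonic in $\Om^*+B_\eps$. Taking means over balls of radius $\eps$ gives $u\le a1_\Om+Pu$ and $a1_{\Om^*}+Qv_\eps\le v_\eps$. By iteration,
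\[
u\le a\sum_{j<N}P^j1_\Om+\|u\|_\infty P^N1_\Om,\qquad
a\sum_{j<N}P^j1_\Om\prec a\sum_{j<N}Q^j1_{\Om^*}\le v_\eps .
\]
The second relation shows that $\sum_j\int_E(P^j1_\Om)_t$ converges, so its terms tend to $0$. The first relation then gives $u\prec v_\eps$. Finally, $v_\eps\downarrow w_{\Om^*}$ as $\eps\downarrow0$, because $\Om^*+B_\eps$ lies in a dilate of $\Om^*$ of ratio $1+O(\eps)$ about a fixed interior point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Theorem \ref{t2} with $\Om'=\emptyset$ shows that $\sigma(\Om)$ is at most four times the inradius. So $c<\infty$ and, after translations, the sets of a maximising sequence contain a fixed ball. They are then uniformly bounded, because the convex hull of that ball and a distant point has large volume and perimeter. Blaschke's selection theorem and the continuity of $G$ and $\sigma$ give a maximiser.

Let $k=d$ for the volume and $k=d-1$ for the perimeter. By scaling,
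\begin{equation}\label{e-scale}
\sigma(\Om')\le c\,\big(G(\Om')/m\big)^{1/k}\qquad\text{for all }\Om'\in\K .
\end{equation}
From now on $\Om\subset H$ is a maximiser with a fail point at $0$, and $w=w_\Om$. Thus $\partial_dw(0)=c$.

\medskip
\noindent\underline{Proof of 1.} Inward maximality follows from \eqref{e-scale} and the monotonicity of $G$, and Theorem \ref{t3} gives the flat ball. By convexity, $B_\rho^+\subset\Om$ for all small $\rho>0$.

\medskip
\noindent\underline{Proof of 2.} A convex set without angular points has a $C^1$ boundary. Suppose that $z\in\partial\Om$ has two distinct outer unit normals. Write them as $-\mu\cos\beta\pm\tau\sin\beta$, with $\mu,\tau$ orthonormal and $0<\beta<\pi/2$. In the coordinates $s=(x-z)\cdot\mu$ and $t=(x-z)\cdot\tau$ we have $|t|<\kappa s$ on $\Om$, where $\kappa=\cot\beta$. For small $\eps>0$, split $\Om$ into
\[
T_\eps=\Om\cap\{s<\eps\},\qquad K_\eps=\Om\cap\{s=\eps\},\qquad\Om_\eps=\Om\cap\{s>\eps\}.
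\]
We claim that, as $\eps\to0$,
\begin{equation}\label{e-claim}
\sigma(\Om_\eps)\ge c-o(|T_\eps|),\qquad G(\Om_\eps)\le m-\tfrac12|T_\eps| .
\end{equation}
Since $|T_\eps|>0$, these two estimates contradict \eqref{e-scale}.

All points of the compact set $\ov\Om\cap\{s=0\}$ are angular. By Theorem \ref{t1}, $|\nabla w|$ vanishes there and is upper semicontinuous, so $\sup_{T_\eps}|\nabla w|\to0$. Integration along lines parallel to $\mu$ gives
\[
\int_{K_\eps}w\dd\Hd=\int_{T_\eps}\mu\cdot\nabla w\dd x=o(|T_\eps|).
\]
The function $h=w-w_{\Om_\eps}\ge0$ is harmonic in $\Om_\eps$, equals $w$ on $K_\eps$, and vanishes on the rest of $\partial\Om_\eps$. So it is at most the Poisson integral of $w|_{\{s=\eps\}}$ in the half-space $\{s>\eps\}$. The origin is not angular, so $s(0)>0$. Hence a fixed small half-ball $B_\rho^+$ lies in $\Om_\eps$, at distance at least $\rho$ from $\{s=\eps\}$, for all small $\eps$. There the Poisson kernel is bounded independently of $\eps$, so $\sup_{B_\rho^+}h=o(|T_\eps|)$. By \eqref{e-mean},
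\[
\sigma(\Om_\eps)\ge\partial_dw_{\Om_\eps}(0)=c-\partial_dh(0)=c-o(|T_\eps|).
\]

The second estimate in \eqref{e-claim} is clear for the volume. For the perimeter, $m-G(\Om_\eps)=S-A$, where $S=\Hd(\partial T_\eps\setminus K_\eps)$ and $A=\Hd(K_\eps)$. On $T_\eps$, where $|t|<\kappa\eps<1$, the unit vector field $t\tau-\sqrt{1-t^2}\,\mu$ has divergence $1$. Therefore
\[
|T_\eps|\le S-\int_{K_\eps}\sqrt{1-t^2}\dd\Hd\le S-A+\kappa^2\eps^2A .
\]
The cone with vertex $z$ and base $K_\eps$ lies in $\ov{T_\eps}$, so $\eps A\le d\,|T_\eps|$. Hence $S-A\ge(1-d\kappa^2\eps)|T_\eps|$, and \eqref{e-claim} is proved.

\medskip
\noindent\underline{Proof of 3.} Fix $\rho$ with $B_\rho^+\subset\Om$. Then also $B_\rho^+\subset\Om^*\subset H$. The function $h=w_{\Om^*}-w$ is harmonic in $B_\rho^+$ and vanishes on $\{x_d=0\}$. Since $G(\Om^*)\le m$, \eqref{e-scale} gives $\partial_dh(0)\le\sigma(\Om^*)-c\le0$. On the other hand, Lemma \ref{l-sym} gives
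\[
I(r,t):=\int_{B_r'}h(x',t)\dd x'\ge0 .
\]
The horizontal sections of a half-ball are balls centred on the axis. So, by \eqref{e-mean},
\[
\int_0^Rt\,I\big(\sqrt{R^2-t^2},t\big)\dd t=\int_{B_R^+}x_d\,h\dd x\le0\qquad(0<R\le\rho).
\]
It follows that $I(r,t)=0$ whenever $r,t>0$ and $r^2+t^2<\rho^2$.

For such $r$ and $t$, Lemma \ref{l-sym} now says that $B_r'$ maximises $\int_Ew(\cdot,t)$ among the sets $E$ of the same measure. Thus no value of the continuous function $w(\cdot,t)$ outside $B_r'$ exceeds a value inside, and so $w(\cdot,t)$ is constant on $\partial B_r'$. By symmetry, so is $w_{\Om^*}(\cdot,t)$. The identity $\partial_rI=0$ then gives $h=0$ in $B_\rho^+$.

By analyticity, $w=w_{\Om^*}$ on the convex set $\Om\cap\Om^*$. At a boundary point of this set one of the two functions vanishes, hence both do. Such a point lies neither in $\Om$ nor in $\Om^*$. As both sets are connected, $\Om=\Om\cap\Om^*=\Om^*$.

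Now let $d\ge3$. A flat part with normal different from $\pm e_d$ would produce, by rotation, infinitely many flat parts of the same area with disjoint relative interiors. This is impossible, since the perimeter is finite. So there are at most two flat parts. Each is convex and invariant under rotations about the axis, hence a ball.

\medskip
\noindent\underline{Proof of 4.} Here we follow \cite{BBN}. The planar perimeter is linear under Minkowski addition, so $\Om_t=(1-t)\Om_0+t\Om_1\subset H$ has perimeter $m$. Take $x_0=x_1=\delta e_2$ in \eqref{e-borell}. With \eqref{e-lip}, this gives $\delta\,\sigma(\Om_t)\ge w_{\Om_t}(\delta e_2)\ge c\,\delta+o(\delta)$ as $\delta\downarrow0$. Hence $\sigma(\Om_t)\ge c$.
\end{proof}

\section{Further remarks: the exponent in the stability estimate}\label{s7}

\begin{remark}
The exponent $1/2$ of $d_H$ in Theorem \ref{t2} cannot be raised, even near the ball. This is seen on the truncated balls used in \cite[Section 7]{BBN} for the circumradius constraint. Let $\Om=B_1$, so that $w_\Om=(1-|x|^2)/(2d)$ and $\sigma(\Om)=1/d$. If $|y|=1-\eps$, then $d_H(\Om^c,\Om_y^c)=\eps$ and $\rho(y)=\sqrt{2\eps-\eps^2}$. Lemma \ref{l-cut} gives
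\[
\sigma(\Om_y)-\sigma(\Om)\ge\frac{\sqrt{2\eps-\eps^2}}{2\pi d}-\frac\eps d ,
\]
which is of order $\sqrt\eps$.
\end{remark}

\end{document}
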